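\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\M{\mathcal M}
\newcommand\e{\varepsilon}

\title[The limit flow of differentiation]{A short proof of well-posedness for the limit flow of differentiation of roots of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trigonometric polynomials, Viscosity solutions, Poisson kernel, Mean field limit.}

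\begin{document}

\begin{abstract}
Steinerberger's equation describes how the roots of a trigonometric polynomial move under repeated differentiation. Bertucci and Pesce proved that its primitive is well posed in the viscosity sense for every initial probability measure on the circle, and that the roots converge to the solution. We give a short and self-contained proof of their result. It rests on one identity: after convolution with the Poisson kernel, differentiating the polynomial is exactly one step of the explicit Euler scheme for the primitive equation. This produces global classical solutions, from which the comparison principle, existence, uniqueness, continuity in the initial condition and convergence of the roots all follow. The global regularity theorem of Kiselev and Tan is not needed.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{General introduction}
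This paper concerns the partial differential equation (PDE) proposed by Steinerberger \cite{St} for the density of the roots of a polynomial that is differentiated many times. On the circle, Kiselev and Tan \cite{KT} showed that smooth and strictly positive data give global smooth solutions. Bertucci and Pesce \cite{BP} then reached arbitrary probability measures. Following an approach developed for the Dyson equation \cite{BDLL}, they integrated the PDE in space and proved that the resulting equation has a unique viscosity solution, which attracts the system of roots.

Their proof has three main parts. A comparison principle is obtained for truncated equations by doubling the variables. The theorem of Kiselev and Tan supplies smooth solutions, which are used both to remove the truncation and to prove existence. Finally, the roots are compared with the quantiles of these smooth solutions, through a discrete comparison principle and a second order consistency estimate.

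We replace these three parts by an exact identity, Lemma \ref{lem:euler}. It shows that every limit of the system of roots becomes a classical solution once it is convolved with the Poisson kernel. A classical solution is an admissible test function, so comparison needs no doubling of variables. Since the solution is built from the roots, their convergence follows from uniqueness. The only outside results used are textbook ones: the Poisson formula, the theorems of Helly and Dini--P\'olya on monotone functions, and Kantorovich duality. The earlier ideas on which we build are described in Section \ref{sec:known}.

\subsection{Overview of the results}
Let $\T=\R/2\pi\Z$ and let $H$ be the periodic Hilbert transform. Steinerberger's equation is
\[
\partial_t u+\frac1\pi\,\partial_x\arctan\left(\frac{H[u]}{u}\right)=0\quad\text{in }(0,\infty)\times\T .
\]
Its primitive equation, for $u=\partial_xF$, is
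\begin{equation}\label{eq:prim}
\boxed{\ \partial_tF+\Gamma[F]=0\quad\text{in }(0,\infty)\times\R,\qquad
\Gamma[F]:=\frac12+\frac1\pi\arctan\left(\frac{A_0[F]}{\partial_xF}\right),\ }
\end{equation}
where $A_0=H\partial_x$ is the half-Laplacian,
\begin{equation}\label{eq:A0}
A_0[F](x)=\frac1{8\pi}\int_{-\pi}^{\pi}\frac{2F(x)-F(x-y)-F(x+y)}{\sin^2(y/2)}\,dy .
\end{equation}

We say that $F$ has \emph{increment} $a$ if $F(x+2\pi)=F(x)+a$ for all $x$. If $F$ also depends on time, we require this at all times with the same $a$. Let $\M$ be the set of right-continuous non-decreasing functions on $\R$ with increment $1$. These are the primitives of the probability measures on $\T$.

We use the notion of viscosity solution of \cite{BP}, recalled in Definition \ref{def:visc}. The next four statements contain Theorems 1.1--1.4 of \cite{BP}. The underlying comparison principle is Theorem \ref{thm:comp} below.

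\begin{theorem}[Existence]\label{thm:exist}
For every $F_0\in\M$, equation \eqref{eq:prim} has a viscosity solution with initial condition $F_0$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:unique}
Two viscosity solutions of \eqref{eq:prim} with the same initial condition $F_0\in\M$ are equal.
\end{theorem}

\begin{theorem}[Continuity in the initial condition]\label{thm:cont}
The viscosity solutions $F,G$ with initial conditions $F_0,G_0\in\M$ satisfy
\begin{equation}\label{eq:contr}
\sup_{t\ge0}\|F(t,\cdot)-G(t,\cdot)\|_\infty\le\|F_0-G_0\|_\infty .
\end{equation}
If $F_0$ is continuous, then so is $F$. If moreover $F_0^n\in\M$ tends to $F_0$ pointwise, then the corresponding solutions tend to $F$ uniformly on $[0,\infty)\times\R$.
\end{theorem}

The last statement concerns the roots, which are allowed to be multiple.

\begin{theorem}[Convergence of the particles]\label{thm:part}
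For each $N\ge1$, let $p_N$ be a trigonometric polynomial of degree $N$ with $2N$ roots in $\T$, and let $\mu_N(t)$ be the empirical measure of the roots of its derivative of order $\lfloor2Nt\rfloor$. Suppose that $\mu_N(0)\to\mu_0$ weakly. Let $F$ be the viscosity solution whose initial condition is a primitive $F_0\in\M$ of $\mu_0$. Then for every $T>0$, in the $1$-Wasserstein distance,
\[
\sup_{0\le t\le T}W_1\big(\mu_N(t),\partial_xF(t,\cdot)\big)\underset{N\to\infty}{\longrightarrow}0 .
\]
\end{theorem}

\subsection{Structure of the paper}
Section \ref{sec:overview} discusses earlier work and proves the identity. Section \ref{sec:pde} derives from it the comparison principle and Theorems \ref{thm:exist}--\ref{thm:cont}. Section \ref{sec:part} proves Theorem \ref{thm:part}.

\section{A brief overview of the problem}\label{sec:overview}

\subsection{Location of the roots of the derivative}\label{sec:roots}
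A \emph{configuration} of size $2N$ is a non-decreasing real sequence $X=(x_j)_{j\in\Z}$ with $x_{j+2N}=x_j+2\pi$. We attach to it a trigonometric polynomial of degree $N$ and an element of $\M$:
\[
p_X(z)=\prod_{j=1}^{2N}\sin\frac{z-x_j}2,\qquad
F_X(x)=\frac1{2N}\max\{j\in\Z:\ x_j\le x\}.
\]
Thus $\partial_xF_X$ is the empirical measure of the roots of $p_X$. The logarithmic derivative
\begin{equation}\label{eq:logder}
\frac{p_X'(z)}{p_X(z)}=\frac12\sum_{j=1}^{2N}\cot\frac{z-x_j}2
\end{equation}
decreases strictly from $+\infty$ to $-\infty$ on each non-empty interval $(x_j,x_{j+1})$. Let $x_j'$ be its zero there, and put $x_j'=x_j$ if $x_j=x_{j+1}$. The configuration $DX:=(x_j')_{j\in\Z}$ lists $2N$ roots of $p_X'$ per period, with multiplicity, hence all of them. Therefore $D^kX$ lists the roots of $p_X^{(k)}$.

Since $x_j\le x_j'\le x_{j+1}$, we have
\begin{equation}\label{eq:interlace}
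F_X-F_{DX}=\frac1{2N}\mathbf 1_E,\qquad E:=\bigcup_{j\in\Z}[x_j,x_j').
\end{equation}
Up to finitely many points per period, $p_X'/p_X$ is positive on $E$ and negative outside $E$.

\subsection{Known results}\label{sec:known}
Strong solutions with positive data were studied by Granero-Belinch\'on \cite{GB}, Kiselev and Tan \cite{KT}, and Alazard, Lazar and Nguyen \cite{ALN}. For general data on the circle, Kabluchko \cite{Ka} identified the limit of the roots as a free multiplicative convolution, using finite free probability and the saddle point method. We do not recover the regularity theory of the former papers or the explicit description of the latter.

Two earlier observations, both in the non-periodic setting, are closest to our argument. Mart\'inez-Finkelshtein and Rakhmanov \cite[Section 2]{MFR} noted that the logarithmic derivatives of the successive derivatives of an algebraic polynomial solve an exact discrete version of the complex Hopf equation. They proved convergence of real roots by comparing it, near infinity, with the solution given by characteristics. Lemma \ref{lem:euler} is a periodic and integrated form of their recursion. It is also an instance of the Markov--Krein correspondence for interlacing sequences \cite{Ke}. Shlyakhtenko and Tao \cite[Section 3]{ShT} remarked in a footnote that convolution with a Cauchy law commutes, up to scaling, with free convolution powers, and suggested this as a way to remove regularity assumptions. Our use of the Poisson kernel is the periodic counterpart of that suggestion.

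From \cite{BP} we keep the primitive equation, the notion of solution, and the idea of inserting a classical solution between a subsolution and a supersolution. The passage to the limit in Section \ref{sec:exist} is the usual stability argument for viscosity solutions \cite{BS,CIL}. Our contribution is to show that the exact recursion supplies all the classical solutions that the viscosity theory needs.

\subsection{Exact derivation of the PDE}
The Poisson kernel $P_\e$, $\e>0$, is a smooth, even and strictly positive approximation of the identity on $\T$. It satisfies
\begin{equation}\label{eq:kernel}
P_\e(x)+iH[P_\e](x)=\frac1{2\pi}\Big(1+2\sum_{k\ge1}e^{-k\e}e^{ikx}\Big)=\frac i{2\pi}\cot\frac{x+i\e}2 .
\end{equation}
For a non-decreasing function $F$ with increment $1$, set
\[
F^\e(x):=\int_{-\pi}^{\pi}P_\e(y)F(x-y)\,dy=\frac x{2\pi}+P_\e*\Big(F-\frac{\cdot}{2\pi}\Big)(x).
\]
This function is smooth and has increment $1$. In terms of the probability measure $\mu=\partial_xF$ on $\T$,
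\begin{equation}\label{eq:deriv}
\partial_xF^\e=P_\e*\mu\ge\min P_\e>0,\qquad A_0[F^\e]=H[P_\e]*\mu .
\end{equation}

\begin{lemma}[Differentiation is an Euler step]\label{lem:euler}
For every configuration $X$ of size $2N$ and every $\e>0$,
\begin{equation}\label{eq:euler}
\boxed{\ F_{DX}^\e=F_X^\e-\frac1{2N}\,\Gamma[F_X^\e].\ }
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\frac{i}{2\pi N}\,p_X'/p_X$. By \eqref{eq:logder}, \eqref{eq:kernel} and \eqref{eq:deriv},
\[
f(x+i\e)=\partial_xF_X^\e(x)+iA_0[F_X^\e](x).
\]
In the upper half-plane, $f$ therefore has positive real part, and by \eqref{eq:kernel} it is a holomorphic function of $e^{iz}$ in the whole unit disc. Hence $w:=\frac12+\frac1\pi\arg f$ is a bounded harmonic function of $e^{iz}$, and $w(x+i\e)=\Gamma[F_X^\e](x)$.

On the real axis, $w$ has boundary value $1$ where $p_X'/p_X>0$, and $0$ where $p_X'/p_X<0$. The Poisson formula and \eqref{eq:interlace} give
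\[
w(\cdot+i\e)=P_\e*\mathbf 1_E=2N\,(F_X^\e-F_{DX}^\e).\qedhere
\]
\end{proof}

\section{Study of the PDE and primitive equation}\label{sec:pde}

\subsection{Notation}
\begin{itemize}
\item We write $F(t)$ for $F(t,\cdot)$. The operators $A_0$, $\Gamma$ and $F\mapsto F^\e$ act on the space variable.
\item $F^*$ and $F_*$ are the upper and lower semicontinuous (usc and lsc) envelopes of $F$, in all its variables.
\item $\M$ carries the distance $\|F-G\|_1=\int_0^{2\pi}|F-G|$. Its elements oscillate by at most $1$ on $[0,2\pi]$. By Helly's selection theorem, every bounded sequence in $\M$ thus has a subsequence that converges in $\M$.
\item We fix numbers $r_\e>0$, tending to $0$ with $\e$, such that $\int_{r_\e<|y|\le\pi}P_\e(y)\,dy\le r_\e$.
\end{itemize}

\begin{lemma}\label{lem:reg}
Every non-decreasing function $F$ with increment $1$ satisfies
\begin{equation}\label{eq:sandwich}
F(x-r_\e)-r_\e\le F^\e(x)\le F(x+r_\e)+r_\e .
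\end{equation}
For fixed $\e$, the maps sending $F\in\M$ to $F^\e$, $\partial_xF^\e$ and $\Gamma[F^\e]$ are Lipschitz from $\|\cdot\|_1$ to $\|\cdot\|_\infty$.
\end{lemma}

\begin{proof}
For $|y|\le\pi$ we have $F(x-y)\le F(x+r_\e)+\mathbf 1_{\{|y|>r_\e\}}$. Integrating against $P_\e$ gives the upper bound, and the lower bound is symmetric.

The function $F^\e-G^\e$, its derivative and its half-Laplacian are convolutions of the periodic function $F-G$ with smooth kernels. It remains to use the lower bound in \eqref{eq:deriv} and the fact that $(p,a)\mapsto\arctan(a/p)$ is Lipschitz on the half-plane $\{p\ge\min P_\e\}$.
\end{proof}

\subsection{Viscosity solutions of the primitive equation}
A \emph{test function} is a function $\phi\in C^1([0,\infty)\times\R)$ that has an increment and whose derivative $\partial_x\phi$ is Lipschitz. By dominated convergence in \eqref{eq:A0}, $A_0[\phi]$ is continuous, so $\Gamma[\phi]$ is continuous where $\partial_x\phi\ne0$. In the next definition, extrema are global and strictness is understood modulo $2\pi$ in $x$.

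\begin{definition}[{\cite[Definition 3.1]{BP}}]\label{def:visc}
Let $F:[0,\infty)\times\R\to\R$ be locally bounded and non-decreasing in $x$, and suppose that it has an increment.
\begin{itemize}
\item $F$ is a subsolution of \eqref{eq:prim} if it is usc and if, for every test function $\phi$, we have $\partial_t\phi+\Gamma[\phi]\le0$ at every strict maximum point of $F-\phi$ at which $t>0$ and $\partial_x\phi\ne0$.
\item $F$ is a supersolution if it is lsc and the opposite inequality holds at every such strict minimum point.
\item $F$ is a viscosity solution if $F$ is a subsolution and $F_*$ is a supersolution. It has initial condition $F_0$ if $F^*(0)\le F_0^*$ and $F_*(0)\ge(F_0)_*$.
\end{itemize}
\end{definition}

By a \emph{classical solution} we mean a test function $U$ with increment $1$ such that $\partial_xU>0$ and $\partial_tU+\Gamma[U]=0$ everywhere. All these notions of solution are preserved by translations in $x$ and by the addition of constants.

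\subsection{Construction of classical solutions}
Let $F_0\in\M$, and let $X^N$ be configurations of size $2N$ such that $F_{X^N}\to F_0$ in $\M$. Such configurations always exist: the choice $x_j=\min\{x:F_0(x)\ge j/(2N)\}$ gives $F_{X^N}=\lfloor2NF_0\rfloor/(2N)$. Set
\begin{equation}\label{eq:FN}
F_N(t):=F_{D^{\lfloor2Nt\rfloor}X^N}.
\end{equation}
We call $F:[0,\infty)\to\M$ a \emph{limit flow} from $F_0$ if a subsequence of such a sequence $(F_N)$ converges to it in $\M$, locally uniformly in time. In particular $F(0)=F_0$.

\begin{proposition}\label{prop:flow}
Every subsequence of $(F_N)$ has a further subsequence that converges to a limit flow. Every limit flow $F$ satisfies
\begin{equation}\label{eq:lip}
0\le F(s,x)-F(t,x)\le t-s\qquad(0\le s\le t,\ x\in\R),
\end{equation}
and $F^\e$ is a classical solution for every $\e>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:interlace}, for $s\le t$,
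\begin{equation}\label{eq:lipN}
0\le F_N(s)-F_N(t)\le t-s+\frac1{2N}.
\end{equation}
So $(F_N(t))_N$ is bounded in $\M$ for each $t$. A diagonal extraction gives convergence at all rational times, and \eqref{eq:lipN} turns this into locally uniform convergence. It also gives \eqref{eq:lip} for almost every $x$, hence for every $x$ by right-continuity.

Now fix $\e>0$. Summing \eqref{eq:euler} gives
\[
F_N^\e(t)=F_N^\e(0)-\int_0^{\lfloor2Nt\rfloor/(2N)}\Gamma[F_N^\e(s)]\,ds .
\]
By Lemma \ref{lem:reg} and the bound $0\le\Gamma\le1$, we may pass to the limit along the subsequence:
\[
F^\e(t)=F_0^\e-\int_0^t\Gamma[F^\e(s)]\,ds .
\]
By \eqref{eq:lip} and Lemma \ref{lem:reg}, $\Gamma[F^\e]$ and $\partial_xF^\e$ are Lipschitz in $t$, uniformly in $x$. They are smooth in $x$, and \eqref{eq:deriv} gives $\partial_xF^\e>0$ and $|\partial_x^2F^\e|\le\|P_\e'\|_\infty$. Thus $F^\e$ is a test function and a classical solution.
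\end{proof}

\subsection{Comparison principles}
We first compare with a classical solution, by using it as a test function.

\begin{lemma}\label{lem:comp}
Let $U$ be a classical solution. If $u$ is a subsolution with increment $1$ and $u(0)\le U(0)$, then $u\le U$. If $v$ is a supersolution with increment $1$ and $U(0)\le v(0)$, then $U\le v$.
\end{lemma}

\begin{proof}
The function $m(t)=\max_x(u-U)(t,x)$ is locally bounded. Suppose that $m(t_1)>0$. Choose $h\in C^1([0,\infty))$ with $h(0)=0$, $h'>0$, $h(t_1)<m(t_1)$, and $h\ge m$ on $[t_1+1,\infty)$. The function $u-U-h$ is usc and periodic in $x$. It is positive somewhere, and non-positive for $t=0$ and for $t\ge t_1+1$. So it attains its maximum at a point $(t_0,x_0)$ with $t_0>0$.

For $\eta>0$, consider the test function
\[
\phi(t,x)=U(t,x)+h(t)+(t-t_0)^2+\eta\big(1-\cos(x-x_0)\big).
\]
Then $u-\phi$ has a strict maximum at $(t_0,x_0)$, where $\partial_x\phi=\partial_xU>0$. Writing the subsolution inequality and letting $\eta\to0$, we get
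\[
0\ge h'(t_0)+\big(\partial_tU+\Gamma[U]\big)(t_0,x_0)=h'(t_0),
\]
a contradiction. For $v$, argue with $U-v$ in place of $u-U$ and change the signs of the three terms added to $U$.
\end{proof}

\begin{theorem}[Comparison principle]\label{thm:comp}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq:prim}, both with increment $1$. If $u(0)\le v(0)$, then $u\le v$.
\end{theorem}

\begin{proof}
Being usc and non-decreasing, $u(0)$ belongs to $\M$. Let $F$ be a limit flow from $u(0)$. By Proposition \ref{prop:flow}, $U(t,x):=F^\e(t,x+r_\e)+r_\e$ is a classical solution. By \eqref{eq:sandwich},
\[
u(0,x)\le U(0,x)\le u(0,x+2r_\e)+2r_\e\le v(0,x)+\gamma_\e,
\]
where
\[
\gamma_\e:=2r_\e+\max_{0\le y\le2\pi}\big(u(0,y+2r_\e)-v(0,y)\big).
\]
Lemma \ref{lem:comp}, applied to $U$ and to $U-\gamma_\e$, gives $u\le U\le v+\gamma_\e$. The function $(r,y)\mapsto u(0,y+2r)-v(0,y)$ is usc and is non-positive for $r=0$. By compactness of $[0,2\pi]$, it follows that $\limsup_{\e\to0}\gamma_\e\le0$.
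\end{proof}

\subsection{Existence, uniqueness and continuity in the initial condition}

\subsubsection{Existence}\label{sec:exist}
Limit flows exist from every $F_0\in\M$, so the next statement proves Theorem \ref{thm:exist}.

\begin{proposition}\label{prop:visc}
Every limit flow $F$ from $F_0$ is a viscosity solution of \eqref{eq:prim} with initial condition $F_0$.
\end{proposition}

\begin{proof}
Each $F(t)$ belongs to $\M$. By \eqref{eq:lip}, $F$ is therefore locally bounded and usc, and $F_*(t,x)$ is the left limit $F(t,x^-)$. This gives the initial condition. It also gives $(F_*)^\e=F^\e$, so \eqref{eq:sandwich} holds with either $F$ or $F_*$ in the outer terms.

Let $\phi$ be a test function such that $F-\phi$ has a strict maximum at $(t_0,x_0)$, with $t_0>0$ and $\partial_x\phi(t_0,x_0)\ne0$. As $F-\phi$ is bounded above, $\phi$ has increment $1$. Let $(t_\e,x_\e)$ maximize $F^\e-\phi$ on $[t_0/2,2t_0]\times[x_0-\pi,x_0+\pi]$. Comparing with the point $(t_0,x_0+r_\e)$ and using \eqref{eq:sandwich}, we find for small $\e$ that
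\[
F(t_\e,x_\e+r_\e)+r_\e-\phi(t_\e,x_\e)\ \ge\ (F^\e-\phi)(t_\e,x_\e)\ \ge\ F(t_0,x_0)-r_\e-\phi(t_0,x_0+r_\e).
\]
Since $F$ is usc, every limit point of $(t_\e,x_\e)$ as $\e\to0$ maximizes $F-\phi$. Hence $(t_\e,x_\e)\to(t_0,x_0)$.

For small $\e$, the point $(t_\e,x_\e)$ is thus interior, and by periodicity $x_\e$ maximizes $(F^\e-\phi)(t_\e)$ on all of $\R$. At this point we have
\[
\partial_t\phi=\partial_tF^\e,\qquad\partial_x\phi=\partial_xF^\e>0,\qquad A_0[\phi]\le A_0[F^\e],
\]
the last by \eqref{eq:A0}. Consequently $\partial_t\phi+\Gamma[\phi]\le\partial_tF^\e+\Gamma[F^\e]=0$ there. Letting $\e\to0$ gives the subsolution inequality at $(t_0,x_0)$.

To see that $F_*$ is a supersolution, replace $F$ by $F_*$, maxima by minima and $r_\e$ by $-r_\e$. The comparisons between $F^\e$ and $\phi$ are then reversed.
\end{proof}

\subsubsection{Uniqueness and continuity in the initial condition}

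\begin{proof}[Proof of Theorems \ref{thm:unique} and \ref{thm:cont}]
Let $F,G$ be viscosity solutions with initial conditions $F_0,G_0\in\M$. Since $(F_0)_*\le F(0)\le F_0$, the increment of $F$ is $1$, and likewise for $G$. Suppose that $F_0\le G_0$. For $\delta>0$,
\[
F(0,x)\le G_0(x)\le(G_0)_*(x+\delta)\le G_*(0,x+\delta).
\]
Theorem \ref{thm:comp} gives $F(t,x)\le G_*(t,x+\delta)\le G(t,x+\delta)$. As $G$ is usc, letting $\delta\to0$ gives $F\le G$. This proves uniqueness. Adding constants to the solutions, we also obtain \eqref{eq:contr}.

Suppose now that $F_0$ is continuous, hence uniformly continuous. Applying \eqref{eq:contr} to $F$ and its translates shows that each $F(t)$ inherits the modulus of continuity of $F_0$. By uniqueness $F$ is a limit flow, so \eqref{eq:lip} makes it jointly continuous. Finally, monotone functions that converge pointwise to a continuous function converge uniformly on compact intervals (Dini--P\'olya). As $F_0^n-F_0$ is periodic, $\|F_0^n-F_0\|_\infty\to0$, and \eqref{eq:contr} concludes the proof.
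\end{proof}

\begin{remark}
Every viscosity solution $F$ with initial condition in $\M$ is a limit flow. Hence all its Poisson regularizations $F^\e$ are classical solutions of \eqref{eq:prim}, even when $\partial_xF$ has atoms or vanishes on intervals.
\end{remark}

\section{System of particles}\label{sec:part}

\subsection{Convergence of the primitives}
Let $F_{X^N}\to F_0$ in $\M$, define $F_N$ by \eqref{eq:FN}, and let $F$ be the viscosity solution with initial condition $F_0$. By Proposition \ref{prop:flow}, every subsequence of $(F_N)$ has a further subsequence converging to a limit flow. By Proposition \ref{prop:visc} and Theorem \ref{thm:unique}, that limit flow is $F$. Therefore, for every $T>0$,
\begin{equation}\label{eq:conv}
\sup_{0\le t\le T}\|F_N(t)-F(t)\|_1\underset{N\to\infty}{\longrightarrow}0 .
\end{equation}

\subsection{Convergence of the empirical measures}

\begin{proof}[Proof of Theorem \ref{thm:part}]
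Pick a point $a$ that is not an atom of $\mu_0$. Adding a constant to $F_0$ does not change $\partial_xF$, so we may assume that $F_0(a)=0$. List the real roots of $p_N$ as a configuration $X^N$, labelled so that $x_0\le a<x_1$. By Section \ref{sec:roots}, $\mu_N(t)=\partial_xF_N(t)$.

For every $x\in(a,a+2\pi)$ that is not an atom of $\mu_0$, weak convergence gives
\[
F_{X^N}(x)=\mu_N(0)\big((a,x]\big)\longrightarrow\mu_0\big((a,x]\big)=F_0(x).
\]
By dominated convergence $F_{X^N}\to F_0$ in $\M$, so \eqref{eq:conv} holds. For a $1$-Lipschitz function $\psi$ on $\T$, integration by parts gives
\[
\int_\T\psi\,d\big(\mu_N(t)-\partial_xF(t)\big)=-\int_0^{2\pi}\psi'\,\big(F_N(t)-F(t)\big)\,dx\le\|F_N(t)-F(t)\|_1 .
\]
By Kantorovich duality, the supremum of the left side over $\psi$ is $W_1(\mu_N(t),\partial_xF(t))$. The theorem follows from \eqref{eq:conv}.
\end{proof}

\end{document}
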